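# The cost of incentives in dynamic traffic routing on general networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A central planner recommends routes to forward-looking drivers on an arbitrary network, and learns the changing state of a road only when someone drives on it. We ask how much is lost because drivers may disobey. Let $k$ be the number of routes needed to observe the whole state, and suppose there are at least $2k$ drivers. If road conditions start from their stationary law and mix within the drivers' horizon, some incentive compatible scheme exceeds the social optimum by at most 14 worst-case trips per driver, in total over the infinite horizon. This constant does not depend on the network, the congestion functions, the number of drivers or the discount factor. If the planner must share everything it learns, the worst-case loss is $\Theta(k)$ trips. We then drop the mixing assumption. The loss stays bounded in the discount factor, uniformly over all Markov chains with a given number of states. For $m$ independent roads with arbitrary switching rates and a large population, the worst-case loss under full information lies between order $m$ and order $m\log m$.

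## 1 Introduction

A navigation service knows only what its users have recently seen. To route traffic well it must make two unwelcome requests. Some drivers must try roads that are probably bad, so that its information stays current. Others must stay off roads that are known to be good, so that those roads do not jam. The service cannot charge or pay anyone, and each driver can ignore it.

Meigs, Parise, Ozdaglar and Acemoglu (2020) formulated this problem with long-lived drivers, one safe road and one risky road. Their infinite-horizon analysis assumes that the safe road is uncongested and that experimentation is cheap. They find the best scheme in a class with two periods of memory when the discount factor is small, and they show that the social optimum is approached as it tends to one. They leave open what can be done on a realistic network with richer dynamics. On such a network there are many roads to monitor, information can make congestion worse, and it is not clear what a disobedient driver can be threatened with.

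We answer this question for networks with a common origin and destination, arbitrary congestion functions and a finite Markov state. We measure time in *trips*, a trip being the longest possible travel time on a route. The *regret* of a scheme is its total discounted cost per driver minus that of a central planner (CP) who learns in the same way but can dictate routes. With discount factor $\delta$, write $T=1/(1-\delta)$. Letting drivers repeat a selfish equilibrium can have regret of order $T$. We prove the following bounds, where $k$ routes suffice to observe the state.

| Road conditions | Prior | Information | Regret at most | Worst case at least |
|---|---|---|---|---|
| mixing time $\tau$, $\delta^\tau\ge\frac12$ | stationary | partial | $14$ | $1/10$ |
| mixing time $\tau$, $\delta^\tau\ge\frac12$ | stationary | full | $k+13$ | $3k/10-1$ |
| mixing time $\tau$, any $\delta$ | any | full | $3k+2\tau+7$ | order $k+\tau$ |
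| any chain on $n$ states | any | full | $O(kn)$ | order $n$ |
| any reversible chain | stationary | full | $O(k\sqrt T)$ | order $k$ |
| $m$ independent roads, many drivers | stationary | full | $O(m\log m)$ | order $m$ |

The lower bounds hold once $T$ is large enough. All our full information schemes remain incentive compatible after every history. The scheme in the first row relies on commitment to one threat, which is used only if a driver disobeys in the first period.

The first two rows settle the value of withholding information in this regime. In the worst case it is of order $k$ trips, and secrecy is needed only to get exploration started. From then on the CP can disclose everything it sees and rely on coordination alone.

The proofs rest on one principle. An inefficient scheme is something drivers fear, so if the best scheme were very inefficient, it could serve as the threat that sustains a better one. Three things make this difficult. A deviator changes what is learned, drivers may free ride on each other's exploration, and the threat may exist only in states that are unobserved or about to disappear. We address the first by sending two explorers along each route, and the second with a potential function that includes the value of information. The third is a real obstruction, and our bounds measure how large it can be.

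### 1.1 Related Literature

Information design in routing was studied by Das, Kamenica and Mirka (2017) and Tavafoghi and Teneketzis (2017), with a planner who knows the state. When the planner learns from myopic users, Li and Duan (2023, 2024) obtain constant-factor guarantees on parallel roads and on chains of them, the best being $5/4$. Macault, Scarsini and Tomala (2022) study learning by myopic flows without a planner. The incentivized exploration literature (Kremer, Mansour and Perry, 2014; Mansour, Slivkins, Syrgkanis and Wu, 2022) also has myopic agents. We keep the long-lived drivers of Meigs et al. (2020), together with their idea of answering a deviation by changing everyone's recommendations.

That repetition can sustain efficient routing on known roads was shown by Scarsini and Tomala (2012); see also Berliant (2020) and Geffner, Karpas and Tennenholtz (2025). Folk theorems for stochastic games take a limit in a fixed game (Dutta, 1995; Fudenberg and Yamamoto, 2011; Hörner, Sugaya, Takahashi and Vieille, 2011). Pęski and Wiseman (2015) allow slow state changes, and Yamamoto (2019) allows hidden states under a connectedness condition. Hörner and Takahashi (2016) give rates of convergence for repeated games. Our bounds hold at a given discount factor and are uniform over games. They need no gap between optimal and punishment payoffs, and no connectedness of the belief process.

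The closest work in method is Hörner, Klein and Rady (2022), who sustain efficient experimentation in two-armed bandit games by tracking the best and worst strongly symmetric equilibria. Like them, we use the recursive approach of Abreu (1986) and Abreu, Pearce and Stacchetti (1990). We also use the potential of Rosenthal (1973), a discrete version of the functional of Alt and Caffarelli (1981), and the vertex-deletion argument that finds a subgraph of large minimum degree.

Section 2 gives the model. Section 3 treats road conditions that mix, and Section 4 treats conditions that persist. Proofs are collected in the Appendix.

## 2 Model

In each period $t=1,2,\dots$, each of $N$ atomic agents travels from a common origin to a common destination in a finite directed network. A *route* is a path between them, and every road lies on some route.

**Congestion model**

The state $\theta_t=(\theta_t^e)_e$ lists the conditions of all roads. It is a Markov chain on a finite set $\Theta$, unaffected by traffic, with transition matrix $Q$ and initial law $\beta$. Roads may be correlated. A road $e$ used by $x$ agents has travel time $\ell_e(x,\theta^e)\ge0$. We make no assumption on the shape of these functions.

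We choose the unit so that no route ever takes longer than $1$. When travel times depend on the share of traffic, this unit does not depend on $N$. With the unscaled costs of Meigs et al. it equals $\max\{S_0+S_1N,HN\}$.

Let $k\ge1$ be the smallest number of routes such that the states of their roads determine $\theta$, and fix such a set of *covering routes*. If $m\ge 1$ roads have uncertain states, then $k\le m$. The following assumption is maintained throughout.

**Assumption 1.** $N\ge 2k$.

**Agent actions and stage cost function**

A *profile* $a$ gives each agent a route. An agent's stage cost is the sum of the travel times along his route. If the state has law $b$, we write $c_i(a,b)$ for the expected stage cost of agent $i$, and $c(a,b)$ for the average over agents. An *inspection* is a profile with at least two agents on each covering route. It reveals the state even if one agent deviates.

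**Information structure**

After each period, an agent observes the flows on all roads and the states of the roads he used. The CP observes all routes taken and the states of all roads that were used. The CP commits to a *scheme*, which sends each agent a message containing a recommended route before each period. Messages may be private and random, and may depend on the CP's entire history.

**Cost function**

Agents minimize expected discounted cost, with weight $\delta^{t-1}$ on period $t$ and $\delta\in(0,1)$. We set $T=1/(1-\delta)$.

**Definition 1.** A scheme is *incentive compatible* if no agent can lower his expected cost by any strategy when the others obey. It has *full information* if the CP always announces its observations at the end of each period. It is *credible* if it has full information, all its messages are public, and obeying is optimal after every history, including histories with deviations.

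Full information restricts only what the CP may hide. The CP still coordinates the agents.

Let $V(\beta)$ be the least expected discounted cost per agent when agents always obey. The *regret* of a scheme is its cost per agent minus $V(\beta)$. Let $R(\beta)$ and $R^c(\beta)$ be the infimum of the regret over incentive compatible schemes and over credible schemes, respectively. Thus $0\le R\le R^c$.

## 3 The ergodic model

Sections 3.1 and 3.2 apply to every chain. Mixing is assumed from Section 3.3 on.

### 3.1 Unconstrained social optimum

A belief $b$ is the CP's conditional law of the coming period's state. Let $b^a$ be the random belief one period later if profile $a$ is played. Then
$$\mathbb E\,b^a=bQ\qquad\text{for every }a.$$
If $a$ reveals the state $\theta$, the next belief is $q_\theta:=Q(\theta,\cdot)$. For a function $F$ of beliefs, let $\hat F(\theta)=F(q_\theta)$. For a function $f$ of states, let $\langle b,f\rangle=\sum_\theta b(\theta)f(\theta)$.

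**Lemma 1.** For all beliefs $b$ and integers $s\ge0$,
$$V(b)=\min_a\{c(a,b)+\delta\,\mathbb E V(b^a)\}\qquad\text{and}\qquad V(b)\ge\delta^{s+1}\langle bQ^s,\hat V\rangle .$$

We will not need to solve this control problem. In particular, the optimal policy need not observe every road in every period.

### 3.2 Full information: Incentive compatibility

Our credible schemes reshuffle the agents at random in every period, so that all agents have the same continuation cost. A *range* is a pair of functions of beliefs with $0\le W\le P\le T$. Here $W$ is the best continuation cost the CP can promise and $P$ is the worst it can threaten. We call $D=P-W$ the *stake*.

**Definition 2.** Given a range, a *plan* $(a,z)$ is *enforceable* at $b$ if $\mathbb EW(b^a)\le z\le\mathbb EP(b^a)$ and
$$c_i(a,b)+\delta z\le c_i(a',b)+\delta\,\mathbb EP(b^{a'})$$
for every agent $i$ and every $a'$ obtained from $a$ by changing his route. Its *value* is $c(a,b)+\delta z$. Let $\mathcal F(W,P)$ be the range given by the least and greatest values of enforceable plans at each belief.

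**Lemma 2.** Enforceable plans exist at every belief. The range $(W',P')=\mathcal F(W,P)$, with stake $D'$, has the following properties.

(a) $W'(b)\le1+\delta\max_a\mathbb EW(b^a)$.

(b) $W'(b)\le k+1+\delta\langle b,\hat W\rangle$.

(c) $D'(b)\ge\delta\langle b,\hat D\rangle-1$. If $\delta\langle b,\hat D\rangle\ge1$, then $W'(b)\le c(a,b)+\delta\langle b,\hat W\rangle$ for every inspection $a$.

(d) $D'(b)\ge\delta\min_a\mathbb ED(b^a)$.

(e) If $\delta\min_a\mathbb ED(b^a)\ge2$, then $W'(b)\le\min_a\{c(a,b)+\delta\,\mathbb EW(b^a)\}$.

Part (b) says that, with no threat at all, free riding on exploration costs at most $k$ trips relative to learning the whole state. Part (c) says that a stake which exists at known states is available at any belief, for the price of one trip. Part (d) says that a stake can be carried through a period with no loss other than discounting. Part (e) says that a stake of two trips lets the CP act as a dictator for one period.

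Set $(W_j,P_j)=(0,T)$ for $j\le0$, and $(W_{j+1},P_{j+1})=\mathcal F(W_j,P_j)$ for $j\ge0$.

**Lemma 3.** The functions $W_j$ increase and the functions $P_j$ decrease to a range $(W_\infty,P_\infty)$ fixed by $\mathcal F$. Every $v\in[W_\infty(b),P_\infty(b)]$ is the cost of each agent under some credible scheme with prior $b$. In particular, $V\le W_\infty$ and $R^c\le W_\infty-V$.

The central object is the regret of the best of these schemes just after the state has been observed:
$$\Gamma:=\hat W_\infty-\hat V\ge0 .$$

### 3.3 Full information: Optimality

**Assumption 2 (Mixing).** There are a stationary law $\pi$ and an integer $\tau\ge1$ such that $Q^\tau(\theta,\theta')\ge\pi(\theta')/2$ for all $\theta,\theta'$.

Every irreducible aperiodic chain satisfies this for some $\tau$.

**Proposition 1.** Under Assumption 2, if $\delta^{\tau+1}\langle\pi,\hat P_\infty-\hat V\rangle\ge6$, then $W_\infty=V$. That is, a credible scheme attains the social optimum exactly from every prior.

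So either the social optimum is attainable, or even the worst scheme in our family is nearly optimal on average once the state is known. The reason is that any average inefficiency can be made into a threat at every belief. The CP carries the threat for $\tau$ periods, until the state has mixed, and then uses an inspection.

**Theorem 1.** Under Assumption 2, for every $\delta$ and every prior $\beta$,
$$R^c(\pi)\le k+1+6\delta^{-\tau}\qquad\text{and}\qquad R^c(\beta)\le3k+2\tau+7 .$$

The dependence on $k$ is unavoidable under full information, even with private recommendations and threats that are not credible.

**Proposition 2.** Let $k\ge5$, $N\ge2k$ and $T\ge2k$. There is an instance with $k$ covering routes, $\tau=2$ and prior $\pi$ in which every incentive compatible full information scheme has regret at least $3k/10-1$. The same bound holds for an instance with $k$ independent risky roads whose states never change.

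In these instances each road is slightly less valuable to one driver than the cost of exploring it. Nobody is willing to explore last, so nobody explores. Proposition 4 below shows that the term $\tau$ is also needed when the prior is arbitrary.

### 3.4 Partial information

If the CP may withhold information, the size of the network disappears from the bound.

**Theorem 2.** Under Assumption 2, $R(\pi)\le2+6\delta^{-\tau}$. In particular, $R(\pi)\le14$ whenever $\delta^\tau\ge\frac12$.

The scheme compares two options. If agents do well enough without a planner, the CP imitates that outcome. Otherwise it orders one inspection and then follows the best credible scheme. An agent who disobeys during the inspection is told nothing further, and the other agents are steered so as to reproduce the world without a planner. We do not claim that this one threat is credible.

**Proposition 3.** For every $\delta$ there is an instance with one state, two roads and two agents in which $R=1/10$.

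Hence Theorem 2 is optimal up to the value of the constant.

## 4 The persistent model

Construction work and lane closures can outlast the drivers' horizon. We now drop Assumption 2, so the chain may be slow, periodic or reducible.

### 4.1 Arbitrary chains

Cooperation can now unravel. If the stake is too small in one state, the CP must give up there. This lowers the stake in the states that lead to it, and so on. The next lemma says that the process cannot cross a wide gap in the values of $\Gamma$. Let $K=2k+16$.

**Lemma 4.** Suppose $\delta^2\ge\frac12$. Let $w:\Theta\to[0,\infty)$ satisfy $\delta Qw\le w$. If every state has either $\Gamma(\theta)\le w(\theta)$ or $\Gamma(\theta)\ge w(\theta)+K$, then $\Gamma\le w$.

The hypothesis involves only the chain and the function $\Gamma$. The network and the belief dynamics no longer appear.

**Theorem 3.** For every chain on $n$ states, every prior $\beta$ and every $\delta$,
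$$R^c(\beta)\le k+1+(2k+16)\,n .$$
If the chain is reversible with respect to a positive law $\pi$, then also
$$R^c(\pi)\le k+1+(2k+16)\sqrt T .$$

For the two-road model of Meigs et al. we have $k=1$ and $n=2$. The regret is therefore at most 38 trips for all parameter values and all $N\ge2$, including a congestible safe road and expensive experimentation.

The second bound says that the loss per period, $R^c(\pi)/T$, is $O(k\sqrt{1-\delta})$ uniformly over all reversible chains, however large or slow. Without reversibility there is no such uniform convergence.

**Proposition 4.** For every $N\ge2$, $\delta$ and $L\ge1$ there are two-road instances with $k=1$ such that:

(a) $n=L+1$, Assumption 2 holds with $\tau=L$, and $R(\beta)\ge\min\{L,T\}/32$ for some prior $\beta$;

(b) the chain is irreducible with stationary law $\pi$, and $R(\pi)\ge(T-1)/32$.

### 4.2 Independent roads

The most direct generalization of the two-road model gives each risky road its own chain. Then $n$ is exponential in the number of roads, but a much better bound holds when the population is large.

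**Assumption 3 (Independent roads).** There are $m\ge1$ roads with uncertain states. In each period, independently across roads, the state of road $e$ is redrawn from a positive law $\pi_e$ with probability $p_e\in[0,1]$. We write $\pi=\prod_e\pi_e$.

A two-state road with switching probabilities $\gamma_L,\gamma_H\in(0,\frac12]$ has this form, with $p_e=\gamma_L+\gamma_H$. Define the per-agent cost of an inspection by
$$\eta=\max_\theta\Big[\min_{a\text{ inspection}}c(a,q_\theta)-\min_ac(a,q_\theta)\Big].$$
Suppose travel times are affine in the flow with nonnegative coefficients. Rerouting one agent then raises total travel time by at most $2$, so $\eta\le4k/N$.

**Theorem 4.** Under Assumption 3, for all $(p_e)$ and all $\delta$,
$$R^c(\pi)\le k+17+64\,m\ln(2m)+\eta T .$$

With affine travel times and $N\ge4kT$, the regret is thus $O(m\log m)$ whatever the switching rates. By Proposition 2, this is optimal for full information schemes up to the logarithm. Fast roads are forgotten within the horizon. Slow roads change only $O(m\log m)$ times within it, and reversibility limits the loss to a constant per change.

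## 5 Conclusion

On any network with a common origin and destination, recommendations alone can manage both congestion and exploration at a total cost of a bounded number of trips per driver. We determined the order of this number when conditions mix within the horizon, with and without full information. We also bounded it when they do not.

The common origin and destination cannot be dropped. Suppose one agent must use a road that takes time $0$ with one user and $2/5$ with two, while a second agent also has a private road that takes $1/2$. The second agent never uses his private road, and the regret is $3T/20$.

Several questions remain. We do not know whether $\sqrt T$ in Theorem 3 can be replaced by a constant, or whether the threat in Theorem 2 can be made credible. Our bounds do not identify an exactly optimal scheme in general, nor an efficient algorithm. Finally, the schemes respond to a single deviation by changing everyone's routes, and it would be valuable to know what survives when compliance is observed with noise.

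## APPENDIX

## A Proofs of Section 3

### A.1 Proofs of Lemmas 1–3

**Proof of Lemma 1.** The first identity is the Bellman equation of a discounted, partially observed control problem with finitely many actions. For the inequality, discard the costs of the first $s+1$ periods. Given $\theta_{s+1}$, later states are independent of everything observed so far. So no policy has a continuation cost below $\hat V(\theta_{s+1})$. Finally, $\theta_{s+1}$ has law $bQ^s$. ∎

**Proof of Lemma 2.** Fix $b$. Let $x_e(a)$ be the flow on road $e$, and let
$$\Phi(a)=\sum_e\sum_{x=1}^{x_e(a)}\mathbb E_{\theta\sim b}\,\ell_e(x,\theta^e).$$
If $a'$ differs from $a$ only in agent $i$'s route, then
$$\Phi(a')-\Phi(a)=c_i(a',b)-c_i(a,b)\in[-1,1].$$
Let $a^\circ$ minimize $\Phi(a)+\delta\,\mathbb EW(b^a)$, and put $z^\circ=\mathbb EW(b^{a^\circ})$. For every change $a'$ of agent $i$'s route in $a^\circ$,
$$c_i(a^\circ,b)+\delta z^\circ\le c_i(a',b)+\delta\,\mathbb EW(b^{a'}).\tag{A.1}$$
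Since $W\le P$, the plan $(a^\circ,z^\circ)$ is enforceable. The values of enforceable plans form a finite union of compact intervals in $[0,T]$, so $\mathcal F$ is well defined.

(a) The value of $(a^\circ,z^\circ)$ is at most $1+\delta z^\circ$.

(b) Starting from $a^\circ$, move $k$ agents to the covering routes, one at a time. This raises $\Phi$ by at most $k$, and the resulting profile reveals the state. Minimality of $a^\circ$ gives $\delta z^\circ\le k+\delta\langle b,\hat W\rangle$.

(c) The first claim is trivial if $\delta\langle b,\hat D\rangle<1$, so suppose otherwise. An inspection $a$ reveals the state after any single deviation, and a deviation saves at most $1$ in the current period. Hence $(a,z)$ is enforceable for every $z$ between $\langle b,\hat W\rangle$ and $\langle b,\hat P\rangle-1/\delta$. Both claims follow.

(d) Let $d=\min_a\mathbb ED(b^a)$. Then $z^\circ+d\le\mathbb EP(b^{a^\circ})$. Adding $\delta d$ to both sides of (A.1) shows that $(a^\circ,z^\circ+d)$ is enforceable. Its value exceeds that of $(a^\circ,z^\circ)$ by $\delta d$.

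(e) Let $a$ minimize $c(a,b)+\delta\,\mathbb EW(b^a)$, and put $z=\mathbb EW(b^a)$. For any $a'$, minimality gives $\delta z\le1+\delta\,\mathbb EW(b^{a'})$. Therefore
$$c_i(a,b)+\delta z\le2+\delta\,\mathbb EW(b^{a'})\le\delta\,\mathbb EP(b^{a'}),$$
and $(a,z)$ is enforceable. ∎

**Proof of Lemma 3.** Widening a range preserves enforceability, so $\mathcal F$ is monotone under inclusion. The intervals $[W_j(b),P_j(b)]$ are therefore nested and nonempty, and they converge. By monotonicity, $\mathcal F(W_\infty,P_\infty)$ is contained in $(W_\infty,P_\infty)$.

Conversely, take plans attaining $W_{j+1}(b)$, and pass to a subsequence along which the profile is constant and $z$ converges. All expectations in Definition 2 are finite sums. So the limit plan is enforceable for $(W_\infty,P_\infty)$ and has value $W_\infty(b)$. The same argument applies to $P_\infty(b)$, so the limit is a fixed point.

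The scheme keeps track of a belief $b$ and a promise $v\in[W_\infty(b),P_\infty(b)]$. In each period it proceeds as follows.

1. It publicly draws one of the two extreme enforceable plans, with probabilities that make the expected value $v$. Call the result $(a,z)$.
2. It assigns the routes of $a$ to the agents by a public, uniformly random permutation.
3. It discloses its observations, which determine the next belief $b'$.
4. If all agents obeyed, the next promise is $(1-\lambda)W_\infty(b')+\lambda P_\infty(b')$, where $\lambda\in[0,1]$ is chosen in advance so that this promise has mean $z$. Otherwise the next promise is $P_\infty(b')$.

Promises are bounded and are kept in expectation each period. Hence each agent's cost from obeying equals the current promise. After every history all agents share the CP's belief, and enforceability rules out any profitable one-period deviation. By the one-shot deviation principle, the scheme is credible. ∎

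### A.2 Iterated bounds

Write $D_j=P_j-W_j$. For every integer $j$, the range with index $j+1$ contains $\mathcal F(W_j,P_j)$. So Lemma 2 applies to any two consecutive indices, and also to the fixed point.

Apply part (b) once and then part (a) $s$ times, using $\mathbb Eb^a=bQ$. This gives
$$W_j(b)\le s+k+1+\delta^{s+1}\langle bQ^s,\hat W_{j-s-1}\rangle\qquad(s\ge0).\tag{A.2}$$
Applying part (c) once and then part (d) $s-1$ times gives
$$D_j(b)\ge\delta^s\langle bQ^{s-1},\hat D_{j-s}\rangle-1\qquad(s\ge1).\tag{A.3}$$
It follows that $\mathbb ED_j(b^a)\ge\delta^s\langle bQ^s,\hat D_{j-s}\rangle-1$ for every profile $a$. By part (e), for any $s\ge1$,
$$\delta^{s+1}\langle bQ^s,\hat D_{j-s}\rangle\ge3\quad\Longrightarrow\quad W_{j+1}(b)\le\min_a\{c(a,b)+\delta\,\mathbb EW_j(b^a)\}.\tag{A.4}$$
Finally, (A.2) at the fixed point and Lemma 1 give
$$R^c(b)\le W_\infty(b)-V(b)\le s+k+1+\delta^{s+1}\langle bQ^s,\Gamma\rangle\qquad(s\ge0).\tag{A.5}$$

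### A.3 Proofs of Proposition 1 and Theorem 1

**Proof of Proposition 1.** Let $G=\hat P_\infty-\hat V\ge0$. We show by induction that $W_j\le V$. This is clear for $j\le0$. Suppose it holds for all indices up to $j$. Since $P_{j-\tau}\ge P_\infty$, we have $\hat D_{j-\tau}\ge G$. For every belief $b$, Assumption 2 gives $bQ^\tau\ge\pi/2$, so
$$\delta^{\tau+1}\langle bQ^\tau,\hat D_{j-\tau}\rangle\ge\tfrac12\delta^{\tau+1}\langle\pi,G\rangle\ge3 .$$
By (A.4) and the Bellman equation, $W_{j+1}(b)\le V(b)$. Hence $W_\infty\le V$, and Lemma 3 gives equality. ∎

**Proof of Theorem 1.** If the hypothesis of Proposition 1 holds, then $\Gamma=0$. If it fails, we use $\Gamma\le G$. In both cases
$$\langle\pi,\Gamma\rangle\le6\delta^{-\tau-1}.\tag{A.6}$$
Now (A.5) with $s=0$ gives the first bound.

For the second, let $M=\max_\theta\Gamma(\theta)$. Apply (A.5) with $b=q_\theta$ and $s=\tau-1$. Since $Q^\tau(\theta,\cdot)$ is an equal mixture of $\pi$ and another law,
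$$M\le\tau+k+\tfrac12\delta^\tau\langle\pi,\Gamma\rangle+\tfrac12M .$$
Thus $M\le2(\tau+k)+6/\delta$. Using (A.5) with $s=0$ again, $R^c(\beta)\le k+1+\delta M\le3k+2\tau+7$. ∎

### A.4 Proof of Theorem 2

Put $B=\delta\langle\pi,\hat W_\infty\rangle$. We construct an incentive compatible scheme with cost at most $B+2$. This suffices, because Lemma 1 and (A.6) give $B-V(\pi)\le\delta\langle\pi,\Gamma\rangle\le6\delta^{-\tau}$.

Consider the game with prior $\pi$ and no CP. A discounted game with finitely many actions and signals in each period has a Nash equilibrium in behavior strategies (Fudenberg and Levine, 1983). Let $\xi$ be one.

*Case 1: every agent's cost under $\xi$ is at most $B+2$.* The CP sees everything each agent sees. It privately recommends to each agent a route drawn from his strategy in $\xi$ at his own history, using independent randomization. These messages tell an agent nothing that he could not generate himself, so the scheme is incentive compatible.

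*Case 2: some agent has cost $v>B+2$ under $\xi$.* By symmetry, for each $i$ there is an equilibrium $\xi^{(i)}$ in which agent $i$ has cost $v$. In period 1 the CP recommends a fixed inspection. If all obey, it discloses $\theta_1$ and runs the credible scheme with cost $W_\infty(q_{\theta_1})$. Obeying throughout costs each agent at most $1+B$, and deviations that begin after period 1 are unprofitable.

Suppose agent $i$ alone disobeys in period 1 and takes route $r$. The CP still learns $\theta_1$, and it does not disclose it. It secretly draws fictitious first-period routes for the other agents from $\xi^{(i)}$. It then computes what each of them would have observed, given those routes, $r$ and $\theta_1$. From period 2 on, it privately recommends to each of them what $\xi^{(i)}$ prescribes after this fictitious first period and the real later periods. Agent $i$ always receives the same message. After any other first-period deviation the scheme is arbitrary.

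The real first-period flows carry no information. So any continuation strategy of agent $i$ defines a strategy in the game without a CP: take $r$, ignore the first-period flows, and continue in the same way. Against $\xi^{(i)}$, this strategy produces the same law of states and play from period 2 on. Its total cost is at least $v$, of which at most $1$ falls in period 1. The deviation therefore costs at least $v-1>B+1$, and is unprofitable. ∎

### A.5 Proofs of Propositions 2 and 3

**Proof of Proposition 2.** Let $g=k/(2T)\le1/4$. Every route uses an entry road of travel time zero, followed by one of $k+1$ parallel roads. The safe road takes time $g$. Risky road $j$ has state $X^j\in\mathbb Z_k$, and takes time $0$ if $X^j=0$ and time $1$ otherwise. The entry road has state $Y\in\mathbb Z_k^k$.

Let $X_1$ be uniform, let the $Y_t$ be independent and uniform, and let $X_{t+1}=X_t+Y_t$. Every row of $Q^2$ is uniform, so $\tau=2$ and the prior is stationary. For the second instance, take $Y_t\equiv0$ instead. The argument below covers both instances.

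Everyone observes $Y_t$. Once a risky road has been *explored*, meaning used at least once, its state is known forever under full information. If road $j$ is unexplored at the start of period $t$, then $X^j_s$ is uniform for each $s\ge t$, conditionally on the CP's history and current recommendations.

Suppose an incentive compatible full information scheme explores with positive probability. Let $d$ be the least number such that, with positive probability, a new road is explored in a period that starts with $d$ unexplored roads. Choose $t,i,j$ so that the following event has positive probability: period $t$ starts with $d$ unexplored roads, including $j$, and agent $i$ is told to take $j$. Agent $i$ knows when this event occurs. On it, by minimality of $d$, obedient play explores no new road after period $t$.

Let $F$ be the set of roads other than $j$ that are explored by the end of period $t$. Consider the following deviation on this event. Agent $i$ takes the safe road in period $t$. In each later period he takes a road of $F$ in state $0$ if there is one, and the safe road otherwise. The deviation does not change $F$, so full information makes it feasible.

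In period $t$ he saves $1-1/k-g>1/2$ in expectation. In a period $s>t$ he pays at most $g\,\mathbf 1\{X^j_s=0\}$ more than under obedience. His expected later loss is thus at most $gT/k=1/2$. The deviation is profitable, a contradiction.

So every agent always takes the safe road, at cost $gT=k/2$. A dictator can explore all roads in period 1 and then use the best one, at cost at most $1+gT(1-1/k)^k\le1+k/(2e)$. The regret is at least $(1-1/e)k/2-1\ge3k/10-1$. ∎

**Proof of Proposition 3.** Let $\varepsilon=1/(5T)$. The safe road takes time $1$. The fast road takes $1/2-\varepsilon$ with one user and $3/4$ with two. Call $3/4$ minus his cost an agent's *surplus*. Total stage surplus is $0$, $\varepsilon$ or $-1/2$ when zero, one or two agents take the safe road. Each agent can secure nonnegative surplus in every period by taking the fast road.

Fix an incentive compatible scheme and a period $t$. Let $U_i$ be agent $i$'s discounted surplus from $t$ on, and let $\mu_h$ be the probability that exactly $h$ agents take the safe road at $t$.

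On the event that $i$ is told to take the safe road, the mean of $U_i$ is at least $0$. On the event that he alone takes the fast road, it is at least $1/4$, since he observes this event and can secure zero afterwards. Summing over both agents and both events,
$$\tfrac14\mu_1\le\mathbb E\big[(U_1+U_2)\mathbf 1\{\text{someone takes the safe road at }t\}\big]\le\tfrac15\mu_1+\big(\tfrac15-\tfrac12\big)\mu_2 .$$
Hence $\mu_1=\mu_2=0$ in every period. Always using the fast road is incentive compatible, and its regret is $\varepsilon T/2=1/10$. ∎

## B Proofs of Section 4

### B.1 Proof of Lemma 4

Let $A=\{\theta:\Gamma(\theta)\ge w(\theta)+K\}$ and $C=2k+4$, so that $K-C=12$. Define
$$U(b)=V(b)+\delta^2\langle bQ,w\rangle+C .$$
We show by induction that $W_j\le U$. This is clear for $j\le0$. Suppose it holds for all indices $l\le j$.

Since $\delta^2Q^2w\le w$, we have $\hat W_l\le\hat V+w+C$. Outside $A$ we also have $\hat W_l\le\hat W_\infty\le\hat V+w$. Together with $P_l\ge W_\infty$, this gives
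$$\hat W_l\le\hat V+w+C\,\mathbf 1_A\qquad\text{and}\qquad\hat D_l\ge12\cdot\mathbf 1_A .$$
Fix a belief $b$. If $(bQ)(A)\le\frac12$, then (A.2) with $s=1$ and Lemma 1 give
$$W_{j+1}(b)\le k+2+V(b)+\delta^2\langle bQ,w\rangle+C/2=U(b).$$
If $(bQ)(A)>\frac12$, then $\delta^2\langle bQ,\hat D_{j-1}\rangle\ge3$. By (A.4) with $s=1$,
$$W_{j+1}(b)\le\min_a\{c(a,b)+\delta\,\mathbb EU(b^a)\}=V(b)+\delta^3\langle bQ^2,w\rangle+\delta C\le U(b).$$
This completes the induction. In the limit, $\Gamma\le w+C<w+K$. So $A$ is empty and $\Gamma\le w$. ∎

### B.2 Proof of Theorem 3

If $\delta^2<\frac12$, then $R^c\le T<4$ and both bounds hold. So assume $\delta^2\ge\frac12$.

The function $\Gamma$ takes at most $n$ values. It therefore misses one of the $n+1$ open intervals $(lK,(l+1)K)$, $l=0,\dots,n$. Lemma 4 with $w\equiv lK$ gives $\Gamma\le nK$. The first bound follows from (A.5) with $s=0$.

Now let $Q$ be reversible, and write $(f,h)_\pi=\sum_\theta\pi(\theta)f(\theta)h(\theta)$. For $w\in\mathbb R^\Theta$, define
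$$J(w)=(w,\,w-\delta Qw)_\pi+K^2\,\pi\{\theta:w(\theta)<\Gamma(\theta)\}.$$
The first term is at least $(w,w)_\pi/T$, and the second is lower semicontinuous. So $J$ has a minimizer $w$.

Because $Q$ is self-adjoint, adding $h$ to $w(\theta)$ changes the first term by
$$\pi(\theta)\big[\,2h\,(w-\delta Qw)(\theta)+h^2(1-\delta Q(\theta,\theta))\,\big].$$
A positive $h$ cannot increase the second term. Letting $h\downarrow0$ shows that $w-\delta Qw\ge0$. Since $(I-\delta Q)^{-1}$ has nonnegative entries, $w\ge0$.

Suppose $w(\theta)<\Gamma(\theta)$. Small $h$ of either sign leaves the second term unchanged, so $(w-\delta Qw)(\theta)=0$. The choice $h=\Gamma(\theta)-w(\theta)$ then raises the first term by at most $\pi(\theta)h^2$ and lowers the second by $\pi(\theta)K^2$. Minimality forces $h\ge K$.

Lemma 4 now gives $\Gamma\le w$. Moreover,
$$\langle\pi,w\rangle^2\le(w,w)_\pi\le TJ(w)\le TJ(0)\le TK^2 .$$
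The second bound follows from (A.5) with $s=0$. ∎

### B.3 Proof of Proposition 4

There are two parallel roads, and each displays the whole state, so $k=1$. States are *busy* or *idle*. In an idle state both roads take time $0$. In a busy state the safe road takes time $1$, and the fast road takes $3x/(4N)$ with $x$ users.

In a busy period the average cost is $\frac23+\frac34(\frac xN-\frac23)^2$. This equals $3/4$ at $x=N$, and is at most $11/16$ when $x$ is the integer nearest $2N/3$. So each busy period in which everyone takes the fast road loses at least $1/16$. Routing has no effect on information.

For (a), let the chain pass through $L$ busy states in order and then enter an absorbing idle state. Let $\beta$ put all its mass on the first state. Assumption 2 holds with $\tau=L$.

For (b), let the chain move deterministically around a cycle of $L'$ busy states followed by $L'$ idle states, where $\delta^{L'}T<1/4$. Let the prior be uniform. All agents know the state from period 2 on.

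In either instance, fix an incentive compatible scheme, an initial state, and a maximal run of busy periods, leaving out period 1 in (b). Suppose someone is told to take the safe road during the run with positive probability, and let $t$ be the last such period.

That agent can instead take the fast road from $t$ to the end of the run. He saves at least $1/4$ at $t$. In the rest of the run he pays at most $3/4$ per period, which is what obedience costs. After the run he loses nothing in (a), and at most $\delta^{L'}T<1/4$ in (b). The deviation is profitable, a contradiction. So everyone takes the fast road throughout the run.

The regret in (a) is thus at least $(1-\delta^L)T/16\ge\min\{L,T\}/32$. In (b), each period $t\ge2$ is busy with probability $1/2$, so the regret is at least $\delta T/32=(T-1)/32$. ∎

### B.4 Proof of Theorem 4

Since $R^c\le T$, we may assume $T\ge4$. Let $s=\lfloor T/2\rfloor$. Then $s\ge2$, $s\ge T/4$ and $\delta^s\ge\frac12$.

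**Step 1: fast and slow roads.** Call an uncertain road *fast* if $p_e\ge\ln(2m)/s$, and *slow* otherwise. Write $\theta=(y,\varphi)$ for the slow and fast parts of the state. For a function $f$ of states, let $\bar f(y)$ be its average over $\varphi$ under the stationary law. We also write $\pi$ for the stationary law of $y$.

Let $S$ be the $s$-step transition matrix of $y$. With probability at least $\frac12$, all fast roads are redrawn within $s$ periods. Hence
$$Q^sf(y,\varphi)\ge\tfrac12S\bar f(y)\qquad\text{for }f\ge0.\tag{B.1}$$
In one period, $y$ changes with probability at most $\rho:=\sum_{e\text{ slow}}p_e$, and $\rho T\le4m\ln(2m)$.

Each road's transition matrix is a convex combination of the identity and an orthogonal projection in $L^2(\pi_e)$. So $S$ is self-adjoint and positive semidefinite in $L^2(\pi)$. As $S$ fixes constants,
$$(x,Sx)_\pi\ge\langle\pi,x\rangle^2\qquad\text{for every function }x\text{ of }y.\tag{B.2}$$

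Let $c^\circ(\theta)$ be the least value of $c(a,q_\theta)$ over inspections. Put
$$V^\circ=\sum_{t\ge0}\delta^tQ^tc^\circ,\qquad\Lambda=\hat W_\infty-V^\circ .$$
A planner who is always told the previous state for free would minimize the stage cost in every period, and would pay at most $\hat V$. Hence $V^\circ\le\hat V+\eta T$.

**Step 2: choosing where to stop inspecting.** For a set $Z$ of slow states, let $\sigma_Z\ge0$ be its hitting time. Define
$$w_Z(y)=\min_{\sigma\le\sigma_Z}\mathbb E_y\big[\delta^\sigma\bar\Lambda(y_\sigma)\big],\qquad u_Z=\bar\Lambda-w_Z\ge0 .$$
The minimum is over stopping times of the slow chain, with $\delta^\infty=0$. It is attained by stopping at the first exit from $\{u_Z>0\}$, a set disjoint from $Z$. The function $u_Z$ decreases as $Z$ grows, and $w_\emptyset\le0$.

Start from $Z_0=\emptyset$. As long as some $z_j\notin Z_{j-1}$ has $Su_{Z_{j-1}}(z_j)<8$, set $Z_j=Z_{j-1}\cup\{z_j\}$. The process ends at a set $Z$ with
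$$Su_Z\ge8\quad\text{outside }Z.\tag{B.3}$$
Define $x(z_j)=u_{Z_{j-1}}(z_j)$, and $x=0$ outside $Z$.

For $l\ge j$ we have $x(z_l)\le u_{Z_{j-1}}(z_l)$. Therefore $\sum_{l\ge j}S(z_j,z_l)x(z_l)<8$. By (B.2) and reversibility,
$$\langle\pi,x\rangle^2\le(x,Sx)_\pi\le2\sum_j\pi(z_j)x(z_j)\sum_{l\ge j}S(z_j,z_l)x(z_l)\le16\,\langle\pi,x\rangle .$$
Thus $\langle\pi,x\rangle\le16$.

Interrupting the optimal rule for $Z_{j-1}$ at the first visit to $z_j$ shows that
$$w_{Z_j}(y)-w_{Z_{j-1}}(y)\le x(z_j)\,\mathbb E_y\big[\delta^{\sigma_{\{z_j\}}}\big].$$
The stationary slow chain starts at $z_j$ with probability $\pi(z_j)$. In any later period it enters $z_j$ with probability at most $\pi(z_j)\rho$, because entries and exits are equally likely. So the expectation on the right has $\pi$-average at most $\pi(z_j)(1+\rho T)$. Summing over $j$,
$$\langle\pi,w_Z\rangle\le16(1+\rho T)\le16+64\,m\ln(2m).\tag{B.4}$$

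**Step 3: inspecting until then is enforceable.** Let $A=\{u_Z>0\}$, and let $\sigma$ be the first exit time of $y$ from $A$. Define
$$w(\theta)=\mathbb E_\theta\big[\delta^\sigma\Lambda(\theta_\sigma)\big],\qquad U=V^\circ+w=\mathbb E_\theta\Big[\sum_{t<\sigma}\delta^tc^\circ(\theta_t)+\delta^\sigma\hat W_\infty(\theta_\sigma)\Big]\ge0 .$$
Then $U=\hat W_\infty$ when $y\notin A$, and $U=c^\circ+\delta QU$ when $y\in A$. The time $\sigma$ depends only on the slow roads, which are independent of the fast ones. Hence $\bar w=w_Z$.

We show by induction that $\hat W_j\le U$. This is clear for $j\le0$. Suppose it holds for all indices $l\le j$. Then $\hat D_l\ge f:=\max\{\Lambda-w,0\}$, and $\bar f\ge u_Z$.

If $y\notin A$, then $\hat W_{j+1}(\theta)\le\hat W_\infty(\theta)=U(\theta)$. If $y\in A$, use (A.3) with $s-1$ in place of $s$, and then (B.1) and (B.3):
$$\delta\langle q_\theta,\hat D_j\rangle\ge\delta^sQ^sf(\theta)-1\ge\tfrac14Su_Z(y)-1\ge1 .$$
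Lemma 2(c) gives $\hat W_{j+1}(\theta)\le c^\circ(\theta)+\delta Q\hat W_j(\theta)\le U(\theta)$. This completes the induction.

In the limit, $\Gamma\le w+V^\circ-\hat V\le w+\eta T$. Since $\langle\pi,w\rangle=\langle\pi,w_Z\rangle$, the theorem follows from (B.4) and from (A.5) with $s=0$. ∎
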